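\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\FL}{\mathcal{F}\ell_n}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\IN}{\mathsf{in}}
\newcommand{\LO}{\mathsf{lo}}
\newcommand{\GIT}{\backslash\!\backslash}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title[Alternating sums and Schubert varieties]
{Alternating sums of tableaux\\ and degenerate Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kogan and Miller's theorem says that when the flag manifold degenerates
to the Gel$'$fand--Cetlin toric variety, each Schubert variety breaks
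into a reduced union of toric varieties indexed by rc-graphs.  This note
proves the theorem from first principles, by writing down a basis for
the ideal of a Schubert variety whose limit is visible.  Each basis
element is a single alternating sum of products of minors.  The proof
uses no prior results on Gr\"obner bases, Demazure characters, canonical
bases, or standard monomials.
\end{abstract}

\maketitle

\section*{Introduction}

The manifold $\FL$ of flags in $\CC^n$ has a flat degeneration, due to
Gonciulea and Lakshmibai \cite{GL}, to the toric variety of the
Gel$'$fand--Cetlin polytope.  Kogan and Miller realized it as a quotient
$\FF = B\GIT(M_n\times\CC)$ of a family of matrix spaces.  Their main
theorem \cite[Theorem~8]{KoM} identifies the limit in $\FF$ of a Schubert
variety $X_w$: it is reduced, with one toric component for each rc-graph
of~$w$.

The argument in \cite{KoM} rests on \cite{GL} and on the Gr\"obner
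degeneration of matrix Schubert varieties by Knutson and Miller
\cite[Theorem~B]{KnM}.  These show that the limit contains the expected
components.  To see that it contains nothing else takes more, because the
special fiber of the matrix family does not map onto that of~$\FF$.
Indeed, \cite[Section~1.1]{CEH} credits \cite{KoM} with the statement on
an affine chart, and Kim's thesis \cite{Kim} (which we know only at second
hand) with the global one.  The missing inclusion also follows from the
lattice point count of Kiritchenko, Smirnov, and Timorin
\cite[Theorem~5.1]{KST}, which is obtained from Demazure's character
formula and mitosis.  A different route, through canonical and crystal
bases, is due to Caldero, Morier-Genoud, and Fujita \cite{Cal,MG,Fuj}.

Our aim is a proof that needs none of these theories.  Lattice points of
the polytope are Young tableaux.  If a tableau lies on no rc-face
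for~$w$, then an attempt to bubble sort $w$ must fail, and the failure
singles out some entries of the tableau.  Alternating these entries in
the corresponding product of minors gives a function that vanishes on
$X_w$ and degenerates to the monomial of the tableau.  A short induction
bounds the size of the ideal of $X_w$, and so shows that these functions
are a basis of it.  The only outside facts we use are the Pl\"ucker
embedding, the dictionary between polytopes and toric varieties
\cite{Ful93}, and the nonnegativity of highest weights in
finite-dimensional representations of~$\mathfrak{sl}_2$.

Several of the ingredients have a history.  Alternating sums of this kind
are the Garnir relations of classical straightening, and Reiner and
Shimozono \cite{RS} gave an elementary straightening argument for
Schubert varieties.  The point here is the choice of entries to
alternate, which controls the initial form (Lemmas~\ref{l:alt}
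and~\ref{l:vanish}).  Proposition~\ref{p:basis} is classical
\cite[Chapters~8 and~9]{Ful97}; we include a proof, in the spirit of
Okounkov's use of valuations \cite{Oko}.  The induction in
Lemma~\ref{l:slice} follows Knutson's co-transition recursion
\cite{Knu}, whose link with reverse lexicographic orders is noted there.
We need only one branch of that recursion, and only set-theoretically.
Lemma~\ref{l:sort} is half of the duality between antidiagonals and pipe
dreams \cite{KnM}.  Jia and Miller \cite{JM} proved that duality by
counting pipes along grid paths, an idea that we shorten by combining it
with the zero-one principle for sorting networks
\cite[Section~5.3.4]{Knuth}.

\subsection*{Organization}
Section~\ref{sec:minors} computes initial forms of alternating sums.
Section~\ref{sec:family} describes the family $\FF$ and its special
fiber.  Section~\ref{sec:pipes} contains two lemmas on pipe dreams, and
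Section~\ref{sec:schubert} proves the main result,
Theorem~\ref{t:main}.

\section{Degenerating products of minors}\label{sec:minors}

Let $\CC[\zz]$ be the ring of polynomials in the entries $z_{ij}$ of a
matrix $Z$ in the space $M_n$ of $n\times n$ matrices, graded by the
degrees in the $n$ rows.  Following \cite{KoM}, give $z_{ij}$ the weight
\[
  \omega_{ij}=3^{n-i-j}\ \text{ if } i+j\le n,\qquad
  \omega_{ij}=0\ \text{ otherwise}.
\]
For $f\neq0$, let $\IN(f)$ be the sum of the terms of least weight
in~$f$.

To count dimensions we also use a total order.  List the variables by
increasing $i+j$, breaking ties in any fixed way, and let $\LO(f)$ be the
monomial of $f$ whose exponent vector is lexicographically least.  Note
that $\LO$ is multiplicative, and that if $z$ is the first variable
occurring in $f$, then the power of $z$ in $\LO(f)$ divides~$f$.

Let $Y$ be a filling of the Young diagram of a partition
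$\lambda=(\lambda_1,\ldots,\lambda_n)$ with entries from
$\{1,\ldots,n\}$.  Write $\zz^Y$ for the monomial having one factor
$z_{ij}$ for each entry $j$ in row~$i$, and set
\[
  p_Y=\sum_\pi\sgn(\pi)\,\zz^{\pi Y},
\]
where $\pi$ runs over the permutations of the boxes that preserve every
column.  Thus $p_Y$ is a product of Pl\"ucker coordinates: a column with
entries $j_1,\ldots,j_k$ contributes the minor $p_{j_1\cdots j_k}$ of $Z$
in rows $1,\ldots,k$ and columns $j_1,\ldots,j_k$, in that order.

Call $Y$ a \emph{tableau} if its entries decrease weakly along rows and
strictly down columns.  In that case $\LO(p_Y)=\zz^Y$, because replacing
$z_{ab}z_{cd}$ by $z_{ad}z_{cb}$, where $a<c$ and $b<d$, makes a term of
a minor lexicographically smaller.

\begin{lemma}\label{l:alt}
In a tableau $Y$, mark $r\ge0$ boxes $b_1,\ldots,b_r$, each lying weakly
to the left of its predecessor and holding a strictly smaller entry.  Let
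\begin{equation}\label{eq:alt}
  f=\sum_\sigma\sgn(\sigma)\,p_{\sigma Y},
\end{equation}
summed over all permutations $\sigma$ of the marked boxes.  Then $\IN(f)$
is a positive multiple of $\zz^Y$.  In particular, $\IN(p_Y)=\zz^Y$.
\end{lemma}

\begin{proof}
The terms of $f$ are $\sgn(\pi\sigma)\,\zz^{Y'}$ with $Y'=\pi\sigma Y$.
If $Y'=Y$, then $\sigma$ preserves every column, since the marked entries
are distinct; and then $\pi\sigma=1$, since the entries in a column are
distinct.  These terms therefore have sign~$+1$.  It remains to show that
$\zz^{Y'}$ is heavier than $\zz^Y$ when $Y'\ne Y$.

Fix $1\le k<n$ and call an entry \emph{large} if it exceeds~$k$.  Let
$D_k$ and $D'_k$ be the sets of boxes with large entries in $Y$ and
in~$Y'$.  We pair the \emph{lost} boxes $D_k\setminus D'_k$ with the
equally many \emph{gained} boxes $D'_k\setminus D_k$.  Choose a column
$c$ such that, in $Y$, the large marked entries lie weakly right of $c$
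and the other marked entries lie weakly left of~$c$.  In passing to $Y'$,
the number of large entries cannot fall in a column left of $c$, and
cannot rise in a column right of~$c$.  Form as many pairs as possible
within columns.  The remaining lost boxes lie weakly right of $c$ and the
remaining gained boxes weakly left of $c$; pair them arbitrarily.  Every
gained box is now weakly left of its partner.  Since $D_k$ is a Young
diagram, every gained box is in a strictly lower row than its partner.

Put $d_{ik}=\omega_{ik}-\omega_{i,k+1}$.  By telescoping, the weight of
$\zz^{Y'}$ minus that of $\zz^Y$ is
\[
  \sum_{k=1}^{n-1}\Big(\sum_{b\in D_k\setminus D'_k}d_{\row(b),k}
  \;-\sum_{b\in D'_k\setminus D_k}d_{\row(b),k}\Big).
\]
As $i$ increases, $d_{ik}$ runs through $\ldots,18,6,2,1,0,0,\ldots$,
with the value $1$ at $i=n-k$.  Column strictness confines $D_k$ to the
top $n-k$ rows.  Hence each pair contributes a positive amount, and
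$Y'\ne Y$ guarantees at least one pair.
\end{proof}

\section{Gel$'$fand--Cetlin patterns and the quotient family}
\label{sec:family}

To a monomial $\prod z_{ij}^{a_{ij}}$ attach the numbers
$\lambda_{ij}=a_{ij}+\cdots+a_{in}$, with $\lambda_{i,n+1}=0$.  The
monomial equals $\zz^Y$ for a tableau $Y$, necessarily unique, if and
only if
\begin{equation}\label{eq:GC}
  \lambda_{ij}\ \ge\ \lambda_{i,j+1}\ \ge\ \lambda_{i+1,j}
  \qquad\text{for all } i<n \text{ and } j\le n.
\end{equation}
Indeed, the first inequality is automatic.  Row $i$ of $Y$ must list
$a_{ij}$ copies of each $j$ in decreasing order, and the second
inequality then says that every entry $\ge j$ in row $i+1$ has an entry
$\ge j+1$ above it.  The inequalities force $\lambda_{ij}=0$ for
$i+j>n+1$.  Their nonnegative real solutions with
$\lambda_{i1}=\lambda_i$ form the \emph{Gel$'$fand--Cetlin polytope}
$P_\lambda$, whose lattice points are thus the tableaux of
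shape~$\lambda$.

Let $B$ be the group of invertible lower triangular matrices, acting on
$M_n$ from the left, and $U$ its unipotent radical.  The graded ring
$A=\CC[\zz]^U$ contains every~$p_Y$.

\begin{prop}\label{p:basis}
If $0\ne f\in A$, then $\LO(f)=\zz^Y$ for a tableau $Y$.  Consequently
the polynomials $p_Y$ indexed by tableaux are a basis of~$A$.
\end{prop}

\begin{proof}
We may assume that $f$ is homogeneous.  Let
$\LO(f)=\prod z_{ij}^{a_{ij}}$, and fix $i<n$ and~$j$.  The operator
$\partial=\sum_l z_{il}\,\partial/\partial z_{i+1,l}$ kills~$f$.  Let $V$
be the set of variables in rows $i,i+1$ and columns $\ge j$.  Let $m$ be
the part of $\LO(f)$ outside $V$, and $g\in\CC[V]$ the coefficient of $m$
in~$f$.  For $l<j$, the variable $z_{il}$ precedes $z_{i+1,l}$ and all of
$V$, so no monomial of $f$ has $mz_{i+1,l}/z_{il}$ as its part
outside~$V$.  The coefficient of $m$ in $\partial f$ is therefore
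$\partial g$, whence $\partial g=0$.

As $z_{ij}$ comes first in $V$, the quotient $g/z_{ij}^{a_{ij}}$ is a
polynomial.  It is killed by $\partial$, and has degrees
$\lambda_{i,j+1}$ and $\lambda_{i+1,j}$ in the two rows.  So it is a
highest weight vector for the action of $\mathfrak{sl}_2$ on those rows,
and its weight $\lambda_{i,j+1}-\lambda_{i+1,j}$ is nonnegative.  This
proves~\eqref{eq:GC}.  The basis statement follows by triangularity from
$\LO(p_Y)=\zz^Y$.
\end{proof}

In \cite{KoM}, $B$ acts fiberwise on $M_n\times\CC$ so that the map
$(Z,t)\mapsto(t^{\omega_{ij}}z_{ij})\in M_n$ is equivariant.  This
determines the action for $t\neq0$, and it extends to $t=0$ because
$\omega$ weakly decreases down columns.  The family
$\FF=B\GIT(M_n\times\CC)$ is the multigraded $\Proj$ of the
$\CC[t]$-algebra $\CC[\zz,t]^U$.

If the least weight in $f\in\CC[\zz]$ is $e$, put
$\tilde f=t^{-e}f(t^{\omega_{ij}}z_{ij})$.  This polynomial specializes
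to $f$ at $t=1$ and to $\IN(f)$ at $t=0$.  For a subspace
$W\subseteq\CC[\zz]$, let $\tilde W$ consist of those
$\CC[t^{\pm1}]$-linear combinations of the $\tilde f$, for $f\in W$, that
lie in $\CC[\zz,t]$.  Invariance can be tested where $t\ne0$, so
$\CC[\zz,t]^U=\tilde A$, and $\FF$ is trivial over~$\CC^*$.

A subvariety $X\subseteq\FF(1)$ with ideal $I\subseteq A$ has an
\emph{induced degeneration}, the closure of $X\times\CC^*$ in~$\FF$.  It
is defined by the ideal $\tilde I$.  It is flat over $\CC$, because
$\tilde A/\tilde I$ embeds in $(A/I)[t^{\pm1}]$ and so has no
$\CC[t]$-torsion.  To find special fibers we use the following
observation.
\begin{itemize}
\item[$(*)$] If $W$ has a basis $\{f_\alpha\}$ such that the
$\IN(f_\alpha)$ are linearly independent, then $\{\tilde f_\alpha\}$ is a
$\CC[t]$-basis of~$\tilde W$.
\end{itemize}
Indeed, each element of $\tilde W$ is uniquely a
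$\CC[t^{\pm1}]$-combination of the $\tilde f_\alpha$, and the lowest
power of $t$ among the coefficients cannot cancel.

\begin{prop}\label{p:family}
The family $\FF$ is flat, and $\FF(1)=\FL$.  The ring
$S=\tilde A/t\tilde A$ is the span of the monomials $\zz^Y$ of tableaux,
and $\FF(0)$ is the toric variety of $P_\lambda$ for any partition
$\lambda_1>\cdots>\lambda_n>0$.
\end{prop}

\begin{proof}
By Lemma~\ref{l:alt}, Proposition~\ref{p:basis}, and $(*)$, the
$\tilde p_Y$ are a $\CC[t]$-basis of~$\tilde A$.  This gives flatness and
identifies~$S$.  It also shows that $\tilde A$ is generated by the
deformed Pl\"ucker coordinates, so $\FF(1)$ is $\FL$ in its Pl\"ucker
embedding, and $\FF(0)=\Proj\bigoplus_d S_{d\lambda}$.  The monomials in
$S_{d\lambda}$ are the lattice points of $P_{d\lambda}=dP_\lambda$.  Each
is a sum of $d$ lattice points of $P_\lambda$, as one sees by dealing out
the columns of a tableau.  So $P_\lambda$ is a lattice polytope, and
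$\FF(0)$ is its toric variety.
\end{proof}

Let $\Delta=\{(i,j)\mid i,j\ge1,\ i+j\le n\}$.  For $R\subseteq\Delta$,
let $F_R$ be the face of $P_\lambda$ on which
$\lambda_{ij}=\lambda_{i,j+1}$ for all $(i,j)\in R$, and
$T_R\subseteq\FF(0)$ its toric subvariety.  Say that a monomial
\emph{meets} $R$ if it involves some $z_{ij}$ with $(i,j)\in R$.  The
prime ideal of $T_R$ in $S$ is spanned by the monomials off the face,
that is, by the $\zz^Y$ that meet~$R$.

\begin{remark}
Equivalently, $T_R$ is the closure of the image in $\FF(0)$ of the
coordinate subspace on which $z_{ij}=0$ for $(i,j)\in R$.  This is the
description used in the proof of \cite[Theorem~8]{KoM}.  The equations
$\lambda_{i,j}=\lambda_{i+1,j}$ printed there for $F_R$ contain an
indexing slip: for $j=1$ they would equate two parts of~$\lambda$.
\end{remark}

\section{Slicing and sorting pipe dreams}\label{sec:pipes}

Given $R\subseteq\Delta$, put a crossing in each square of $R$, and in
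each other square of $\Delta$ put a pair of elbows joining west to north
and south to east.  Squares with $i+j=n+1$ get a single elbow from west
to north.  The resulting pipes run north and east, and the one entering
row $i$ leaves through a column that we denote by $w_R(i)$.  If $w_R=w$
and no two pipes cross more than once, then $R$ is an \emph{rc-graph
for~$w$} \cite{BB}.

For $w\in S_n$, let $\ol w$ be the permutation matrix with ones at
$(i,w(i))$, and let $w_{qp}$ count the $i\le q$ with $w(i)\le p$.  Write
$\ol X_w$ for the closure of $B\ol wB^+$ in $M_n$, where $B^+$ is the
upper triangular group.  It is irreducible, and its invertible elements
project onto the Schubert variety $X_w\subseteq\FL=B\backslash GL_n$.  We
need two simple properties.
\begin{itemize}
\item[(a)] On $\ol X_w$, the northwest $q\times p$ submatrix has rank at
most $w_{qp}$, since $B$ and $B^+$ preserve this rank.
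\item[(b)] If $i<i'$ and $w(i)<w(i')$, and $w'$ is obtained by exchanging
these two values, then $\ol X_{w'}\subseteq\ol X_w$.  Indeed, acting on
rows $i,i'$ and columns $w(i),w(i')$ of $\ol w$ replaces a $2\times2$
identity block by any product of an invertible lower and an invertible
upper triangular matrix.  Such products are dense in $M_2$, so
$\ol{w'}\in\ol X_w$.
\end{itemize}

\begin{lemma}\label{l:slice}
Let $R\subseteq\Delta$ and $w=w_R$.  If $f\ne0$ vanishes on $\ol X_w$,
then $\LO(f)$ meets~$R$.
\end{lemma}

\begin{proof}
Use descending induction on~$|R|$.  If $R=\Delta$, then $w(i)=n+1-i$, and
$\ol wB^+$ is dense in the space of matrices that vanish on~$\Delta$.  So
every monomial of $f$ meets~$R$.

Otherwise let $z_{ij}$ be the first variable with $(i,j)\notin R$, so
that $(i,j)\in\Delta$.  If $z_{ab}$ is an earlier variable, then the
northwest $a\times b$ rectangle is full of crossings.  Hence $w_{ab}=0$,
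and $z_{ab}$ vanishes on $\ol X_w$ by~(a).  The pipe entering row $i$
runs straight to $(i,j)$, turns, and runs straight up.  Hence $w(i)=j$,
and $z_{ij}$ is not identically zero on~$\ol X_w$.  The other pipe at
$(i,j)$ starts below row $i$ and ends right of column~$j$.  By~(b), the
permutation $w'$ of $R'=R\cup\{(i,j)\}$ satisfies
$\ol X_{w'}\subseteq\ol X_w$.

Suppose that $\LO(f)$ does not meet~$R$.  Set the variables before
$z_{ij}$ to zero in $f$, and then divide by the highest possible power
of~$z_{ij}$.  The result $g$ is nonzero, and $\LO(g)$ does not meet~$R'$.
But $g$ vanishes on the irreducible variety $\ol X_w$, hence on
$\ol X_{w'}$.  This contradicts the inductive hypothesis.
\end{proof}

\begin{lemma}\label{l:sort}
If a set $E$ of squares intersects every rc-graph for $w$, then for some
$q$ and $p$ it contains squares $(i_1,j_1),\ldots,(i_r,j_r)$ with
\[
  i_1<\cdots<i_r\le q,\qquad p\ge j_1>\cdots>j_r,\qquad r>w_{qp}.
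\]
\end{lemma}

\begin{proof}
Feed a pipe labeled $w(i)$ into row $i$, and tile $\Delta$ from the
bottom row up, going left to right in each row.  On squares of $E$ use
elbows.  On any other square use the tile that sends the smaller of the
two incoming labels north.  At every crossing the smaller label passes to
the northwest side of the larger, so no two pipes cross twice.  The
crossings thus form an rc-graph disjoint from $E$, which by hypothesis is
not an rc-graph for~$w$.  So the labels do not come out in increasing
order.  Choose $p$ such that some label exceeding $p$ leaves through one
of the first $p$ columns, and call the pipes labeled $1,\ldots,p$
\emph{small}.

Index the grid vertices so that vertex $(i,j)$ is the southeast corner of
square $(i,j)$.  For $i,j\ge0$ with $i+j\le n$, let $h(i,j)$ count the
small pipes passing northwest of this vertex.  Then
\[
  h(0,p)<p,\qquad h(i,0)=w_{ip},\qquad h(i,j)=p\ \text{ if } i+j=n.
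\]
For a square $(i,j)\in\Delta$, the amounts by which $h(i,j-1)$,
$h(i-1,j)$, and $h(i,j)$ exceed $h(i-1,j-1)$ are the numbers of small
pipes on its west edge, on its north edge, and in the whole square.  Our
tiling rule therefore gives
\[
  h(i-1,j)=
  \begin{cases}
    h(i,j-1)&\text{if }(i,j)\in E,\\
    \min\{h(i-1,j-1)+1,\ h(i,j)\}&\text{otherwise.}
  \end{cases}
\]
Thus from the northeast corner of any square of $\Delta$, one of three
steps is available: southwest across a square of $E$, keeping $h$ fixed;
south, keeping $h$ fixed; or west, lowering $h$ by one.  Take such steps
starting from $(0,p)$.  Since $h<p$ throughout, the walk never reaches
the line $i+j=n$, so it ends at a vertex $(q,0)$.  If it crosses $r$
squares of $E$, then it takes $p-r$ steps west, and
$w_{qp}=h(0,p)-(p-r)<r$.  These $r$ squares are the ones required.
\end{proof}

\section{Degenerating Schubert ideals}\label{sec:schubert}

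Fix $w\in S_n$.  The ideal $I\subseteq A$ of $X_w$ consists of the
invariants that vanish on~$\ol X_w$.  Call a tableau $Y$ \emph{blocking}
if $\zz^Y$ meets every rc-graph for~$w$.  The monomials of the blocking
tableaux span the intersection in $S$ of the prime ideals of the
corresponding varieties $T_R$, which is the ideal of their reduced union.

\begin{lemma}\label{l:vanish}
For each blocking tableau $Y$ there is a homogeneous $f_Y\in I$ with
$\IN(f_Y)=\zz^Y$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:sort} to the support of~$\zz^Y$.  It yields
$r>w_{qp}$ boxes $b_1,\ldots,b_r$ in successively lower rows among the
top $q$ rows of $Y$, whose entries are at most $p$ and strictly
decreasing.  We make two adjustments, both of which preserve these
properties.

First, for $s=r-1,\ldots,1$ in turn, if $b_s$ lies strictly left of
$b_{s+1}$, replace it by the box of the same row in the column
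of~$b_{s+1}$.  The entry does not increase, and it still exceeds that of
$b_{s+1}$ by column strictness.  Each box is now weakly left of its
predecessor.

Second, if the column of $b_r$ has length $q'>q$, append its boxes in
rows $q+1,\ldots,q'$ to the list and replace $q$ by~$q'$.  The inequality
$r>w_{qp}$ survives, because $w_{q'p}\le w_{qp}+q'-q$.  All listed boxes
now lie in columns of length at most~$q$.

Mark these boxes and form the sum $f$ in~\eqref{eq:alt}.  Fix a matrix
$Z\in\ol X_w$.  Each minor is linear in its columns, and the minors
containing marked entries use only the top $q$ rows.  Hence $f(Z)$ is the
value of an alternating $r$-linear form on $\CC^q$ at $r$ columns of the
northwest $q\times p$ submatrix of~$Z$.  These columns are linearly
dependent by~(a), so $f(Z)=0$.  By Lemma~\ref{l:alt}, a scalar multiple
of $f$ has initial form~$\zz^Y$.
\end{proof}

\begin{thm}[{\cite[Theorem~8]{KoM}}]\label{t:main}
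For every $w\in S_n$, the degeneration of $X_w\subseteq\FL=\FF(1)$
induced by $\FF=B\GIT(M_n\times\CC)$ is flat.  Its fiber over $0$ is the
reduced subscheme $\bigcup_R T_R$ of the Gel$'$fand--Cetlin toric variety
$\FF(0)$, where $R$ runs over the rc-graphs for~$w$.
\end{thm}

\begin{proof}
Flatness was shown in Section~\ref{sec:family}.  The dimension of a
graded piece $I_\lambda$ equals the number of distinct monomials $\LO(f)$
with $0\ne f\in I_\lambda$.  By Proposition~\ref{p:basis} and
Lemma~\ref{l:slice}, each of these is $\zz^Y$ for a blocking tableau $Y$
of shape~$\lambda$.  Lemma~\ref{l:vanish} supplies an element
$f_Y\in I_\lambda$ for every such tableau, and these elements are
linearly independent because their initial forms are.  The $f_Y$ are
therefore a basis of~$I$.  By $(*)$, the image of $\tilde I$ in $S$ is
spanned by the monomials $\zz^Y$ of the blocking tableaux, so it is the
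ideal of the reduced union $\bigcup_R T_R$.
\end{proof}

\begin{remark}
Take $w=1342$, so that $w_{32}=1$, and let $Y$ have columns $(4,3,1)$
and~$(2)$.  Marking the entries $2$ and $1$ gives
\[
  f_Y=p_{431}\,p_2-p_{432}\,p_1,\qquad
  \IN(f_Y)=z_{12}z_{14}z_{23}z_{31}.
\]
Sums of this kind cannot be avoided.  Up to sign, the Pl\"ucker
coordinates that vanish on $X_w$ are $p_{21}$, $p_{321}$, and~$p_{421}$.
Their initial forms all meet $R=\{(2,1),(2,2)\}$, whereas $\IN(f_Y)$ does
not.  So these three hyperplanes contain $T_R$, although the limit of
$X_w$ does not.  In particular, the description of the limit by
hyperplanes in \cite[Remark~9]{KoM} does not hold in general.
\end{remark}

\begin{remark}
Lemmas~\ref{l:slice} and~\ref{l:sort} show that if $f\neq0$ vanishes on
$\ol X_w$, then $\LO(f)$ is divisible by the antidiagonal term of a minor
of size $1+w_{qp}$ in some northwest $q\times p$ submatrix.  So
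Section~\ref{sec:pipes} by itself recovers the Gr\"obner basis statement
of \cite[Theorem~B]{KnM}, for the reverse lexicographic order
underlying~$\LO$.
\end{remark}

\begin{thebibliography}{Knuth}

\bibitem[BB]{BB}
N.~Bergeron and S.~Billey, \emph{RC-graphs and Schubert polynomials},
Experiment. Math. \textbf{2} (1993), 257--269.

\bibitem[Cal]{Cal}
P.~Caldero, \emph{Toric degenerations of Schubert varieties},
Transform. Groups \textbf{7} (2002), 51--60.

\bibitem[CEH]{CEH}
C.~Chang, P.~Enugandla, and J.~Hlavinka, \emph{Fence complexes and toric
degenerations of positroid varieties}, arXiv:2606.12815.

\bibitem[Fuj]{Fuj}
N.~Fujita, \emph{Schubert calculus from polyhedral parametrizations of
Demazure crystals}, arXiv:2008.04599.

\bibitem[Ful93]{Ful93}
W.~Fulton, \emph{Introduction to toric varieties}, Princeton University
Press, 1993.

\bibitem[Ful97]{Ful97}
W.~Fulton, \emph{Young tableaux}, Cambridge University Press, 1997.

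\bibitem[GL]{GL}
N.~Gonciulea and V.~Lakshmibai, \emph{Degenerations of flag and Schubert
varieties to toric varieties}, Transform. Groups \textbf{1} (1996),
215--248.

\bibitem[JM]{JM}
N.~Jia and E.~Miller, \emph{Duality of antidiagonals and pipe dreams},
S\'em. Lothar. Combin. \textbf{58} (2008), Article B58e.

\bibitem[Kim]{Kim}
G.~Kim, \emph{Richardson varieties in a toric degeneration of the flag
variety}, Ph.D. thesis, University of Michigan, 2015.

\bibitem[KST]{KST}
V.~Kiritchenko, E.~Smirnov, and V.~Timorin, \emph{Schubert calculus and
Gelfand--Zetlin polytopes}, Russian Math. Surveys \textbf{67} (2012),
685--719; arXiv:1101.0278.

\bibitem[Knuth]{Knuth}
D.~Knuth, \emph{The art of computer programming}, vol.~3,
Addison-Wesley, 1973.

\bibitem[Knu]{Knu}
A.~Knutson, \emph{Schubert polynomials, pipe dreams, equivariant classes,
and a co-transition formula}, arXiv:1909.13777.

\bibitem[KnM]{KnM}
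A.~Knutson and E.~Miller, \emph{Gr\"obner geometry of Schubert
polynomials}, Ann. of Math. (2) \textbf{161} (2005), 1245--1318.

\bibitem[KoM]{KoM}
M.~Kogan and E.~Miller, \emph{Toric degeneration of Schubert varieties
and Gelfand--Tsetlin polytopes}, Adv. Math. \textbf{193} (2005), 1--17.
Our numbering and comments refer to the March 2003 version,
arXiv:math/0303208.

\bibitem[MG]{MG}
S.~Morier-Genoud, \emph{Geometric lifting of the canonical basis and
semitoric degenerations of Richardson varieties}, Trans. Amer. Math. Soc.
\textbf{360} (2008), 215--235.

\bibitem[Oko]{Oko}
A.~Okounkov, \emph{Multiplicities and Newton polytopes}, Kirillov's
seminar on representation theory, Amer. Math. Soc. Transl. Ser.~2,
vol.~181, 1998, 231--244.

\bibitem[RS]{RS}
V.~Reiner and M.~Shimozono, \emph{Straightening for standard monomials on
Schubert varieties}, J. Algebra \textbf{195} (1997), 130--140.

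\end{thebibliography}

\end{document}
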